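\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rems}{Remarks}[section]
\newtheorem{hypo}{Hypothesis}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Uniqueness and stability in the anisotropic Calder\'on problem for cylinders with rough transversal metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Calder\'on problem in the conformal class of a cylinder $M=[0,1]\times K$, $g_0=dx^2+g_K$, whose transversal metric $g_K$ is too rough to have bounded curvature or a geodesic flow. Suppose first that $g_K$ is bounded, uniformly elliptic, and locally Lipschitz outside a closed null set. Theorem~\ref{Main1} shows that the Dirichlet-to-Neumann map distinguishes a Lipschitz Painlev\'e-Liouville conformal factor from \emph{every} other Lipschitz conformal factor. The same holds for factors whose Schr\"odinger potential is piecewise separable, or piecewise analytic in the single variable $x$. Consequently, for every Lipschitz metric $g_K$, a generic $C^1$ conformal factor is uniquely determined. For the linearized problem we need no regularity at all: by Theorem~\ref{Main2}, products of harmonic functions are complete for every bounded measurable metric $g_K$, although unique continuation may fail for such metrics. The recent solution of the smooth anisotropic Calder\'on problem uses a curvature bound and does not cover these cases. Our proofs combine an exact Cauchy-Riemann equation for operators on $K$ with the finite speed of transversal waves.
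\end{abstract}

\noindent\textit{Keywords}. Anisotropic Calder\'on problem, Painlev\'e-Liouville manifolds, rough metrics, finite speed of propagation, Carleman estimates.

\smallskip
\noindent\textit{2020 Mathematics Subject Classification}. Primary 35R30; Secondary 35B60, 35R05, 58J32.

\tableofcontents

\section{Introduction}

The anisotropic Calder\'on problem asks whether the Dirichlet-to-Neumann (DN) map of a compact Riemannian manifold with boundary determines its metric up to isometry. For smooth metrics in dimension $n\geq 3$, a positive answer was given recently in \cite{OAI1}; see also \cite{CFKU, CJLT1}. Some regularity is necessary. Uniqueness fails for H\"older metrics with local data \cite{DKN20}, and for bounded measurable conductivities with full data \cite{OAI2}. The natural threshold is the Lipschitz class, where the unique continuation principle still holds. However, the arguments of \cite{OAI1, CFKU} use two derivatives of the metric. In this paper we go below that level, and even below the Lipschitz class, for the cylinders studied by Daud\'e, Kamran and Nicoleau in \cite{DKN26}.

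Let $K$ be a smooth closed connected manifold of dimension $n-1\geq2$. A \emph{rough metric} on $K$ is a measurable Riemannian metric $g_K$ such that $g_*\leq g_K\leq Cg_*$ for some smooth metric $g_*$. Distances on $K$ will refer to $g_*$. We set
\begin{equation}\label{model}
M=[0,1]\times K\,,\qquad g_0=dx^2+g_K\,,\qquad g=\alpha^4(x,\omega)\,g_0\,,
\end{equation}
where $\alpha$ is a positive Lipschitz function of the radial variable $x\in[0,1]$ and the angular variable $\omega\in K$. Gradients, dot products and integrals on $M$ are taken with respect to $g_0$. With $\beta=\alpha^{n-2}$, the DN map $\Lambda_g:H^{1/2}(\partial M)\to H^{-1/2}(\partial M)$ is defined by
\begin{equation}\label{DN}
\langle\Lambda_g f,\psi|_{\partial M}\rangle=\int_M\beta^2\,\nabla u\cdot\nabla\psi\,,\qquad \psi\in H^1(M)\,,
\end{equation}
where $u\in H^1(M)$ is the $g$-harmonic function with trace $f$.

Similarly, let $q\in L^\infty(M)$ be real. If $0$ is not a Dirichlet eigenvalue of $-\Delta_{g_0}+q$, we denote by $\Lambda_{g_0,q}$ the DN map associated with the form $\int_M(\nabla v\cdot\nabla\psi+qv\psi)$. This spectral condition is understood whenever $\Lambda_{g_0,q}$ appears. We say that \emph{$q$ is the potential of $\alpha$} if
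\begin{equation}\label{potential}
\Delta_{g_0}\alpha^{n-2}=q\,\alpha^{n-2}
\end{equation}
in the weak sense. Following \cite{DKN26}, $(M,g)$ is called a \emph{Painlev\'e-Liouville manifold} if $\alpha$ has a potential of the separable form $q=\phi_1(x)+\phi_2(\omega)$. Here $\phi_1$ and $\phi_2$ are only assumed to be bounded.

We shall compare two conformal factors, or two potentials. The next hypothesis concerns the background metric and \emph{one} of the two.

\begin{hypo}\label{Hyp}
i) The rough metric $g_K$ is locally Lipschitz on an open set $K_{\rm reg}\subset K$ of full measure.\\
ii) The potential $q$ belongs to $L^\infty(M)$, and $[0,1]$ is a finite union of closed intervals $I$ with the following property. Almost every point of $K$ has an open neighbourhood $O$ such that, almost everywhere on $I\times O$, either
\begin{itemize}
\item[(S)] $q(x,\omega)=\phi_1(x)+\phi_2(\omega)$ with $\phi_1,\phi_2$ bounded and real, or
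\item[(A)] $q(x,\omega)=\Psi(x)(\omega)$, where $\Psi$ is a holomorphic map from a complex neighbourhood of $I$ to $L^\infty(O)$.
\end{itemize}
\end{hypo}

Condition $i)$ holds for Lipschitz metrics. It also allows jumps across any closed null set, and H\"older metrics which are smooth off a hypersurface, such as the one in Miller's counterexample to unique continuation \cite{Mil}. Condition $ii)$ holds for all Painlev\'e-Liouville manifolds, and for all polynomials in $x$ with coefficients in $L^\infty(K)$. It requires no angular regularity.

Our main result is the following.

\begin{thm}\label{Main1}
Let $g_K$ and $q$ satisfy Hypothesis \ref{Hyp}.\\
i) [\textbf{Potentials}] If $\tilde q\in L^\infty(M)$ is real and $\Lambda_{g_0,\tilde q}=\Lambda_{g_0,q}$, then $\tilde q=q$.\\
ii) [\textbf{Conformal factors}] Suppose that $q$ is the potential of a positive Lipschitz function $\alpha$. Let $\tilde\alpha$ be any positive Lipschitz function on $M$, and put $g=\alpha^4g_0$, $\tilde g=\tilde\alpha^4g_0$. If $\Lambda_{\tilde g}=\Lambda_g$, then $\tilde\alpha=\alpha$.
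\end{thm}

No structure and no smallness is assumed for $\tilde q$ and $\tilde\alpha$. This has two consequences.

\begin{coro}\label{Cor}
i) [\textbf{Generic uniqueness}] Let $g_K$ be any Lipschitz metric. There is a dense $G_\delta$ subset $\mathcal G$ of $\{\alpha\in C^1(M):\alpha>0\}$ such that, for $\alpha\in\mathcal G$ and any positive Lipschitz function $\tilde\alpha$, the equality $\Lambda_{\tilde g}=\Lambda_g$ implies $\tilde\alpha=\alpha$.\\
ii) [\textbf{Stability}] Let $g_K$ satisfy Hypothesis \ref{Hyp} i), and let $c_0,C_0>0$ and $0<r<1$. There is a function $F$, with $F(\epsilon)\to0$ as $\epsilon\to0$, such that
\[
\|\alpha-\tilde\alpha\|_{C^{0,r}(M)}\leq F\big(\|\Lambda_g-\Lambda_{\tilde g}\|_{\cB(H^{1/2},H^{-1/2})}\big)
\]
whenever $\alpha,\tilde\alpha\geq c_0$ have Lipschitz norms at most $C_0$, and $(M,g)$ is a Painlev\'e-Liouville manifold with $\|q\|_\infty\leq C_0$.
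\end{coro}

For the linearized problem, Hypothesis \ref{Hyp} $i)$ can be dropped.

\begin{thm}\label{Main2}
Let $g_K$ be an arbitrary rough metric. Let $q=\phi_1(x)+\phi_2(\omega)$ with $\phi_1,\phi_2$ bounded and real, and assume that $0$ is not a Dirichlet eigenvalue of $-\Delta_{g_0}+q$. If $f\in L^\infty(M)$ satisfies
\[
\int_M f\,v_1v_2=0
\]
for all solutions $v_1,v_2\in H^1(M)$ of $(-\Delta_{g_0}+q)v=0$, then $f=0$. In particular, products of two $g_0$-harmonic functions span a dense subspace of $L^1(M)$.
\end{thm}

\begin{rems}
1. Extending $f$ by zero shows that the density statement holds on every open subset of $M$. It therefore covers the transversally anisotropic manifolds of \cite{DKLS}, with measurable transversal metric.\\
2. Several questions remain open. We do not prove uniqueness for two arbitrary conformal factors on a Lipschitz cylinder, since one of the two has to satisfy Hypothesis~\ref{Hyp}~ii) or belong to $\mathcal G$. The modulus $F$ is obtained by compactness and is not explicit. Our proofs use data on the whole boundary.
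\end{rems}

We now place these results in the literature. In \cite{DKN26}, a logarithmic stability estimate is proved for smooth $g_K$ when \emph{both} metrics are Painlev\'e-Liouville. The two DN maps can then be diagonalized, and the problem becomes one-dimensional. This reduction is lost as soon as one of the two factors is arbitrary. Three other lines of work are close to ours.

\begin{itemize}
\item The method of complex geometrical optics \cite{SU} was extended to subdomains of conformal cylinders in \cite{DKSU, DKLS}. It needs a smooth transversal manifold whose geodesic ray transform is injective. For results without this injectivity, see \cite{CFO}, as well as \cite{DKLLS, KLS} on the linearized problem and \cite{BLU} on analytic backgrounds.

\item For \emph{smooth} $g_K$, Theorem \ref{Main1} $i)$ and Theorem \ref{Main2} are contained in \cite[Corollary 1.6 and Theorem 1.5]{CFKU}, which hold on every smooth manifold and with local data. As in \cite{OAI1}, the proof continues a mixed Green kernel towards the diagonal of $M\times M$. The convexity needed for this comes from the second variation of the distance, hence from a bound on the curvature. A Lipschitz metric has no such bound.

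\item Rough \emph{conformal factors} and rough lower order terms have been treated in \cite{HT, CR, CJLT2} for the Euclidean metric, and in \cite{DKS, KU} for conformal cylinders. The conformal class itself is smooth in all these papers.
\end{itemize}

To our knowledge, Theorems \ref{Main1} and \ref{Main2} are the first results in dimension $n\geq3$ which exclude arbitrary perturbations on a background whose conformal class is only Lipschitz, respectively only measurable.

The idea is easiest to see for Theorem \ref{Main2} with $q=1$. The equation can then be written $V'=\cH V$, where $V=(v,\partial_xv)$ and $\cH$ is the selfadjoint generator of the Klein-Gordon group on $K$. The function $f$ defines a family $S(x)$ of local operators on $K$. The orthogonality assumption says that
\[
A(x)=\int_0^xe^{(x-s)\cH}S(s)\,e^{-(x-s)\cH}\,ds
\]
vanishes for $x>1$ as well as for $x<0$. This forces $A(x)$ to be a bounded operator. We may then introduce a real time $t$, and we find
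\[
(\partial_x+i\partial_t)\big(e^{it\cH}A(x)e^{-it\cH}\big)=e^{it\cH}S(x)e^{-it\cH}\,.
\]
Take a matrix element between two vectors with disjoint supports. For small $|t|$ the right-hand side is zero, because waves travel at finite speed. The matrix element is thus holomorphic in $x+it$ in a strip. It vanishes for $x<0$, so it vanishes identically. Hence $A(x)$ is a local operator, and this easily gives $f=0$.

Several ingredients have antecedents. The Cauchy-Riemann equation above is an exact counterpart of the transport equation in \cite{DKSU}. In the nonlinear problem, $\Id+A$ plays the part of the transformation operators of Sturm-Liouville theory \cite{Mar}. The strategy of proving that a transfer of solutions is local is that of \cite{OAI1}. The combination of locality with analytic continuation is reminiscent of the timelike tube theorem \cite{Bor}. For Theorem \ref{Main1}, analytic continuation is replaced by the unique continuation method of Tataru \cite{Tat}.

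The paper is organized as follows. In Section \ref{Transfer}, we construct the operator $A$ for arbitrary rough metrics and bounded lower order terms. In Section \ref{Locality}, we apply it to transversal waves and deduce that one of its entries vanishes. Theorem \ref{Main1} $i)$ and Theorem \ref{Main2} are proved in Section \ref{Potentials}, and the results on conformal factors in Section \ref{Conformal}. Appendix \ref{UC} contains the unique continuation statement that we use.

\section{The transfer operator}\label{Transfer}

In this section $g_K$ is any rough metric. We fix three operators with coefficients in $L^\infty(M)$,
\[
P=-\Delta_{g_0}+q\,,\qquad \tilde P=-\Delta_{g_0}+b\cdot\nabla+c\,,\qquad R=r^0\partial_x+r'\cdot\nabla_K+r''\,,
\]
and we write $b^0$ for the radial component of $b$. All our results will be deduced from the following property, which says that $\tilde Pw=-Rv$ has a solution with zero Cauchy data.

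\medskip
\noindent\textbf{Property (I).} \emph{For every $v\in H^1(M)$ with $Pv=0$, there is $w\in H^1_0(M)$ such that}
\begin{equation}\label{invisible}
\int_M\nabla w\cdot\nabla\psi+(b\cdot\nabla w+cw+Rv)\,\psi=0\qquad\text{for all }\psi\in H^1(M)\,.
\end{equation}

\subsection{The first order system}

Let $L=1-\Delta_K$ be the selfadjoint operator on $L^2(K)$ with form domain $H^1(K)$. It has compact resolvent, and we denote by $(Y_k)$ an orthonormal basis of eigenfunctions. Consider the Hilbert space and the operator
\[
\cE=H^1(K)\times L^2(K)\,,\quad \|(f,h)\|^2=\|L^{1/2}f\|_{L^2}^2+\|h\|_{L^2}^2\,,\qquad
\cH=\begin{pmatrix}0&1\\ L&0\end{pmatrix}.
\]
Then $\cH$ is selfadjoint on $D(L)\times H^1(K)$. It has an orthonormal basis of eigenvectors $(e_j)_{j\geq0}$, with real eigenvalues $\nu_j$, whose linear span is that of the vectors $(Y_k,0)$ and $(0,Y_k)$. For $V\in\cE$ and $F\in\cB(\cE)$, we write $V_j=\langle V,e_j\rangle$ and $F_{jk}=\langle Fe_k,e_j\rangle$.

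Differential equations involving $\cH$ are always understood component by component, in the sense of distributions. The span of the $Y_k$ is dense in $H^1(K)$, so this agrees with the usual weak formulation.

To the first order operator $R$ we associate the bounded operators on $\cE$
\[
[R](x)(f,h)=\big(0,\;r^0(x,\cdot)\,h+r'(x,\cdot)\cdot\nabla_Kf+r''(x,\cdot)\,f\big)\,,\qquad 0<x<1\,,
\]
and we put $[R](x)=0$ for all other $x$. With the same notation, let
\[
Q=[q-1]\,,\qquad \tilde Q=[b\cdot\nabla+c-1]\,,\qquad S=[R]\,.
\]
The equation $Pv=0$ becomes $V'=(\cH+Q)V$ on $(0,1)$, with $V=(v,\partial_xv)$. The identity \eqref{invisible} says that $U=(w,\partial_xw)$, extended by zero, satisfies
\begin{equation}\label{invisible2}
U'=(\cH+\tilde Q)U+SV\quad\text{on }\R\,,\qquad \supp U\subset[0,1]\,.
\end{equation}

Such a function $U$ is bounded in $\cE$. Indeed, $U_j'-\nu_jU_j=G_j$ with $G\in L^2(0,1;\cE)$. Integrating from the left if $\nu_j<0$, and from the right if $\nu_j>0$, we get $|U_j(x)|\leq\|G_j\|_{L^2}$. Hence $\|U(x)\|\leq\|G\|_{L^2(0,1;\cE)}$.

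\subsection{A Cauchy-Riemann equation for operators}

Let $F,G$ be bounded, weakly measurable functions from an interval to $\cB(\cE)$. We write $\cD F=G$ if
\[
F_{jk}'-(\nu_j-\nu_k)F_{jk}=G_{jk}\qquad\text{for all }j,k\,.
\]
Formally, $\cD F=F'-[\cH,F]$. We always take the representative of $F$ whose entries are Lipschitz.

\begin{lemma}\label{Leibniz}
i) If $\cD F_1$ and $\cD F_2$ exist, then $\cD(F_1F_2)=(\cD F_1)F_2+F_1\,\cD F_2$.\\
ii) Suppose that $\cD F$ exists. Let $V(x,t)$ and $G(x,t)$ be bounded $\cE$-valued functions with $(\partial_x\pm i\partial_t)V=\cH V+G$. Then
\[
(\partial_x\pm i\partial_t)(FV)=\cH FV+FG+(\cD F)V\,.
\]
\end{lemma}

\begin{proof}
Differentiate the series $\sum_l(F_1)_{jl}(F_2)_{lk}$ and $\sum_lF_{jl}V_l$ term by term. In each term the contributions of $\nu_l$ cancel. The remaining series converge pointwise and boundedly by the Cauchy-Schwarz inequality, hence in the sense of distributions.
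\end{proof}

The operator $\cD$ can be inverted by a Cauchy integral. Let $J=(-1,2)$ and, for $\sigma>0$,
\[
\varepsilon_\sigma=\frac1{2\pi}\int_{-3}^3\int_\R\frac{e^{-\sigma s^2}}{|r+is|}\,ds\,dr\,.
\]
By dominated convergence, $\varepsilon_\sigma\to0$ as $\sigma\to\infty$. The last part of the next lemma is a classical uniqueness property, see \cite{AN}.

\begin{lemma}\label{Cauchy}
i) Let $x_0\in J$. There is a linear map $\mathcal C$, defined on bounded weakly measurable functions $G:J\to\cB(\cE)$, such that $\mathcal CG$ is norm continuous, $\cD\,\mathcal CG=G$, and
\[
\sup_J e^{-\sigma(x-x_0)^2}\|\mathcal CG(x)\|\leq\varepsilon_\sigma\sup_Je^{-\sigma(x-x_0)^2}\|G(x)\|\,.
\]
ii) If $\cD F=G$ and $F$ has compact support in $J$, then $F$ is norm continuous and
\[
\sup_J e^{\sigma(x-2)^2}\|F(x)\|\leq\varepsilon_\sigma\sup_Je^{\sigma(x-2)^2}\|G(x)\|\,.
\]
iii) Let $0\leq x_1\leq2$. If $\cD F=\tilde QF$ on $(-1,x_1)$ and $F=0$ for $x<0$, then $F=0$. The same is true for bounded $\cE$-valued solutions of $U'=(\cH+\tilde Q)U$.
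\end{lemma}

\begin{proof}
For $a\in\R$ and $z=r+is$, put $k_a(z)=e^{\sigma z^2+az}/(2\pi z)$. Then $(\partial_r+i\partial_s)k_a=\delta_0$, and $k_a$ has Gaussian decay in $s$. Therefore, for every $\nu\in\R$, the function
\[
E_{a,\nu}(r)=\int_\R k_a(r+is)\,e^{-i\nu s}\,ds
\]
is a fundamental solution of $\partial_r-\nu$. Consider the weak integral
\begin{equation}\label{CauchyInt}
\int_J\int_\R k_a(x-x'+is)\,e^{-is\cH}G(x')\,e^{is\cH}\,ds\,dx'\,.
\end{equation}
Its $(j,k)$ entry is $\int_JE_{a,\nu_j-\nu_k}(x-x')\,G_{jk}(x')\,dx'$.

For $i)$, define $\mathcal CG(x)$ by \eqref{CauchyInt} with $a=2\sigma(x'-x_0)$. This choice does not depend on $x$, so $\cD\,\mathcal CG=G$. The kernel depends continuously on $x$ as an element of $L^1(J\times\R)$, which gives norm continuity. The estimate follows from the unitarity of $e^{is\cH}$ and from
\[
\mathrm{Re}(\sigma z^2+az)=\sigma(x-x_0)^2-\sigma(x'-x_0)^2-\sigma s^2\,,\qquad z=x-x'+is\,.
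\]

For $ii)$, the entries of $F$ have compact support. Hence $F(x)$ equals \eqref{CauchyInt} for every constant $a$ and every $x$, and $F$ is norm continuous. For a given $x$, choose $a=-2\sigma(x-2)$. The estimate then follows from
\[
\mathrm{Re}(\sigma z^2+az)=\sigma(x'-2)^2-\sigma(x-2)^2-\sigma s^2\,.
\]

For $iii)$, let $x_2<x_1$, and let $\chi$ be a smooth function equal to $1$ for $x\leq x_2$ and to $0$ near $x_1$. Apply $ii)$ to $\chi F$, for which $\cD(\chi F)=\tilde Q\chi F+\chi'F$. For large $\sigma$ the first term can be absorbed. Since the weight is decreasing on $J$, we obtain $\|F(x)\|\leq C\varepsilon_\sigma$ for $x\leq x_2$, with $C$ independent of $\sigma$. Thus $F=0$. The statement about $U$ is the case $F(x)=e^{-\nu_0x}\langle\,\cdot\,,e_0\rangle\,U(x)$.
\end{proof}

\subsection{Construction of the transfer operator}

\begin{prop}\label{PropA}
Assume Property (I). Let $x_0\in[0,1)$ be such that $S(x)=0$ for almost every $x<x_0$. Then, on an open interval containing $x_0$, there is a bounded, norm continuous function $A$ with values in $\cB(\cE)$ such that
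\begin{equation}\label{eqA}
\cD A=\tilde QA-AQ+S\,,\qquad A(x)=0\ \text{ for }x\leq x_0\,.
\end{equation}
\end{prop}

\begin{proof}
We first construct a family of solutions of $Pv=0$. Take $\sigma$ so large that $\varepsilon_\sigma\sup\|Q\|\leq1/5$. By Lemma \ref{Cauchy} $i)$, the equation $W=\Id+\mathcal C(QW)$ can be solved on $J$ by a Neumann series. Its solution is bounded and norm continuous, and it satisfies
\[
\cD W=QW\,,\qquad\|W(x)-\Id\|\leq\tfrac14\,e^{\sigma(x-x_0)^2}\,.
\]
In particular, $\|W-\Id\|\leq1/2$ on an interval $J_0$ around $x_0$. There, Lemma \ref{Leibniz} allows us to apply $\cD$ term by term to $W^{-1}=\sum_m(\Id-W)^m$. So $\cD(W^{-1})$ exists, and applying $\cD$ to $W^{-1}W=\Id$ gives $\cD(W^{-1})=-W^{-1}Q$. The function $W$ is now fixed.

For each $k$, the function $V^{(k)}(x)=e^{\nu_kx}W(x)e_k$ solves $V'=(\cH+Q)V$. Property (I) provides a bounded solution $U^{(k)}$ of \eqref{invisible2} with $V=V^{(k)}$. Let $\Pi_N$ be the orthogonal projection onto the span of $e_0,\dots,e_N$, and set
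\[
B_N(x)=\sum_{k\leq N}e^{-\nu_kx}\,\langle\,\cdot\,,e_k\rangle\,U^{(k)}(x)\,.
\]
Each $B_N$ is bounded and supported in $[0,1]$, and $\cD B_N=\tilde QB_N+SW\Pi_N$. We apply Lemma~\ref{Cauchy}~$ii)$ with a parameter large enough to absorb $\tilde QB_N$. This bounds $\sup_x\|B_N(x)\|$ independently of $N$. Hence $B_N(x)$ converges strongly to an operator $B(x)$, and $B$ is a bounded function with
\[
\cD B=\tilde QB+SW\,,\qquad\supp B\subset[0,1]\,.
\]
By Lemma \ref{Cauchy} $ii)$ and $iii)$, $B$ is norm continuous and vanishes for $x\leq x_0$. Lemma \ref{Leibniz} shows that $A=BW^{-1}$ satisfies \eqref{eqA} on $J_0$.
\end{proof}

\section{Transversal waves and locality}\label{Locality}

We keep the assumptions of Proposition \ref{PropA}, and we assume that $q$ satisfies Hypothesis~\ref{Hyp}~$ii)$. We choose $x_1>x_0$ such that $[x_0,x_1]$ lies in the domain of $A$ and in one of the intervals $I$. An open set $O\subset K$ will be called \emph{good} if (S) or (A) holds on $I\times O$. The union $K_{\rm good}$ of the good sets is open and has full measure.

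\subsection{Solutions with small angular support}

Recall that $e^{it\cH}$ enlarges supports by a distance at most $|t|$. This requires no regularity of $g_K$. Indeed, let $\partial_t^2w+Lw=0$, and let $\rho$ be the distance to the support of the initial data, so that $|\nabla_K\rho|\leq1$. For $\tau>0$, the weighted energy
\[
E_\tau(t)=\int_Ke^{2\tau\rho}\big(|\partial_tw|^2+|\nabla_Kw|^2+|w|^2\big)
\]
satisfies $|E_\tau'|\leq2\tau E_\tau$. Hence $E_\tau(t)\leq e^{2\tau|t|}E_0(0)$, and it remains to let $\tau\to\infty$. By the Duhamel series, the same support property holds when a bounded potential, possibly complex and time dependent, is added to $L$.

\begin{lemma}\label{Waves}
Let $h\in L^2(K)$ have compact support in a good set $O$. There are $T>0$, a Lipschitz function $\kappa$ on $[x_0,x_1]$, and continuous functions $V_\pm:[x_0,x_1]\times[-T,T]\to\cE$ such that
\begin{equation}\label{eqV}
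(\partial_x\pm i\partial_t)V_\pm+\kappa V_\mp=(\cH+Q)V_\pm\,,\qquad V_+(x,0)=(0,h)\,,
\end{equation}
and such that $V_\pm(x,t)$ is supported within distance $|t|$ of $\supp h$.
\end{lemma}

\begin{proof}
Take $T$ smaller than the distance from $\supp h$ to $K\setminus O$. The functions constructed below are then supported in $O$, so only the values of $q$ on $I\times O$ matter. We extend $\phi_2$ or $\Psi(z)$ by zero outside $O$.

In case (S), we move a constant from $\phi_2$ to $\phi_1$ so that $\phi_1\geq0$. The solution of $y''=\phi_1y$, $y(x_0)=1$, $y'(x_0)=0$ is then positive on $[x_0,x_1]$. The function $\kappa=y'/y$ is Lipschitz and satisfies $\kappa'+\kappa^2=\phi_1$. Let $w$ solve
\[
\partial_t^2w-\Delta_Kw+\phi_2w=0\,,\qquad w(0)=0\,,\quad\partial_tw(0)=-ih\,,
\]
and put $V_\pm=(w,\ \kappa w\pm i\partial_tw)$. The left-hand side of the equation in \eqref{eqV} is
\[
\big(\kappa w\pm i\partial_tw\,,\ (\kappa'+\kappa^2)w-\partial_t^2w\big)=\big(\kappa w\pm i\partial_tw\,,\ (-\Delta_K+\phi_1+\phi_2)w\big)\,,
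\]
which is $(\cH+Q)V_\pm$.

In case (A), we take $\kappa=0$ and $V_-=0$. Put $Q_\Psi(z)(f_1,f_2)=(0,(\Psi(z)-1)f_1)$. For $z$ in a complex neighbourhood of $I$ and small real $t$, let $\Phi(z,t)$ solve
\[
i\partial_t\Phi=\big(\cH+Q_\Psi(z-it)\big)\Phi\,,\qquad\Phi(z,0)=(0,h)\,.
\]
The Duhamel series shows that $\Phi$ is continuous, holomorphic in $z$, and supported within distance $|t|$ of $\supp h$. Since $\partial_x+i\partial_t$ annihilates $x+it$, the function $V_+(x,t)=\Phi(x+it,t)$ satisfies \eqref{eqV}, once $T$ is small enough.
\end{proof}

\subsection{Locality of the transfer operator}

According to the decomposition $\cE=H^1(K)\times L^2(K)$, we write
\[
A=\begin{pmatrix}A^{11}&A^{12}\\ A^{21}&A^{22}\end{pmatrix}.
\]
The next statement is the main step of the paper.

\begin{prop}\label{PropLocal}
Assume in addition that one of the following holds:
\begin{itemize}
\item[a)] $g_K$ satisfies Hypothesis \ref{Hyp} i);
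\item[b)] $\tilde P=P$, and $q=\phi_1(x)+\phi_2(\omega)$ on all of $M$.
\end{itemize}
Then $A^{12}(x)=0$ for $x_0<x<x_1$.
\end{prop}

\begin{proof}
\textbf{Step 1: The transferred waves.} Let $h$, $T$, $\kappa$ and $V_\pm$ be as in Lemma \ref{Waves}, and extend $\kappa$ by the constant $\kappa(x_0)$ for $x<x_0$. Define
\[
U_\pm=(u_\pm,p_\pm)=A(x)V_\pm(x,t)\quad\text{for }x_0\leq x<x_1\,,\qquad U_\pm=0\quad\text{for }x<x_0\,.
\]
These functions are continuous, because $A(x_0)=0$. So no term supported on $\{x=x_0\}$ appears when we differentiate them. By Lemma \ref{Leibniz} $ii)$, \eqref{eqA} and \eqref{eqV},
\begin{equation}\label{eqU}
(\partial_x\pm i\partial_t)U_\pm+\kappa U_\mp=(\cH+\tilde Q)U_\pm+\mathbf 1_{\{x>x_0\}}\,SV_\pm
\end{equation}
for $x<x_1$ and $|t|<T$. Moreover $u_+(x,0)=A^{12}(x)h$.

The first line of \eqref{eqU} reads $p_\pm=(\partial_x\pm i\partial_t)u_\pm+\kappa u_\mp$. Substituting this into the second line gives
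\begin{equation}\label{equ}
(\partial_x\pm i\partial_t)^2u_\pm+\Delta_Ku_\pm
=-2\kappa\,\partial_xu_\mp-\kappa'u_\mp-\kappa^2u_\pm+b^0p_\pm+b'\cdot\nabla_Ku_\pm+cu_\pm+G_\pm\,.
\end{equation}
Here $b'$ is the angular part of $b$, and $G_\pm$ is the second component of $\mathbf 1_{\{x>x_0\}}SV_\pm$. The values of the coefficients for $x<x_0$ are irrelevant. Since $S(x)$ is local, $G_\pm(x,t)$ is supported within distance $|t|$ of $\supp h$.

No coefficient of \eqref{equ} depends on $t$. We may therefore convolve in $t$ with a mollifier of small support, at the price of shortening the time interval slightly. After this convolution, $u_\pm$ and $\partial_tu_\pm$ belong to $H^1_{\rm loc}$ in all variables, because $u_\pm$, $\nabla_Ku_\pm$ and $p_\pm$ are bounded in $L^2(K)$. Below, Theorem \ref{ThmUC} is applied to the mollified functions, and the mollifier is then removed.

\medskip
\noindent\textbf{Step 2: $A^{12}(x)h$ vanishes almost everywhere outside $\supp h$.}

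In case $a)$, let $O'$ be a coordinate ball whose closure lies in $K_{\rm reg}\setminus\supp h$. Decrease $T$ so that it is smaller than the distance from $O'$ to $\supp h$. On $(-1,x_1)\times(-T,T)\times O'$ we have $G_\pm=0$, and the metric is Lipschitz. Thus \eqref{equ} is a system of the form \eqref{system}. As $u_\pm=0$ for $x<x_0$, Theorem \ref{ThmUC} gives $u_\pm=0$ on this set. By continuity we may put $t=0$, and we find $A^{12}(x)h=0$ on $O'$. The claim follows because $K_{\rm reg}$ has full measure.

In case $b)$, we use a second wave in place of the regularity of the metric. Let $h'\in L^2(K)$ have support disjoint from $\supp h$, and decrease $T$ so that the two supports are at distance greater than $2T$. Let $z(s)$ solve
\[
\partial_s^2z-\Delta_Kz+\phi_2z=0\,,\qquad z(0)=0\,,\quad\partial_sz(0)=h'\,,
\]
and put $\hat u_\pm(x,t,s)=\int_Ku_\pm(x,t)\,z(s)$. For $|t|,|s|<T$, the supports of $G_\pm(x,t)$ and $z(s)$ are disjoint. We test \eqref{equ}, where now $b=0$ and $c=\phi_1+\phi_2$, against $z(s)\in H^1(K)$. This gives
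\[
(\partial_x\pm i\partial_t)^2\hat u_\pm+\partial_s^2\hat u_\pm=-2\kappa\,\partial_x\hat u_\mp-\kappa'\hat u_\mp+(\phi_1-\kappa^2)\hat u_\pm\,.
\]
The metric has disappeared from the equation. Theorem \ref{ThmUC}, with $m=1$ and $y=s$, shows that $\hat u_\pm=0$. Differentiating in $s$ at $s=t=0$, we get $\int_K(A^{12}(x)h)\,h'=0$. This proves the claim, since $h'$ is arbitrary.

\medskip
\noindent\textbf{Step 3: Conclusion.} Fix $x$, and regard $\mathcal A=A^{12}(x)$ as an operator on $L^2(K)$. By a partition of unity, Step 2 holds for every $h$ with compact support in $K_{\rm good}$.

Let $E\subset K$ be a Borel set whose boundary is null. Then $\mathbf 1_E$ is an $L^2$ limit of functions with compact support in $K_{\rm good}\cap\mathrm{int}\,E$. Hence $\mathcal A\mathbf 1_E$ vanishes almost everywhere outside $E$. The same applies to $K\setminus E$, and so $\mathcal A\mathbf 1_E=(\mathcal A1)\,\mathbf 1_E$. These indicator functions span a dense subspace of $L^2(K)$. Therefore $\mathcal A$ is the operator of multiplication by $\mathcal A1$.

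On the other hand, $\mathcal A$ is bounded from $L^2(K)$ to $H^1(K)$, hence compact on $L^2(K)$. A compact multiplication operator on $L^2(K)$ is zero.
\end{proof}

The other entries of $A$ are now determined by an ordinary differential equation.

\begin{coro}\label{CoroA}
Under the assumptions of Proposition \ref{PropLocal}, we have $A^{11}=A^{22}$ on $H^1(K)$ for $x_0<x<x_1$, and
\begin{equation}\label{ode}
2\,(A^{22})'=b^0A^{22}+r^0\,,\qquad A^{22}(x_0)=0\,.
\end{equation}
If $r^0=0$, then $S(x)=0$ for almost every $x<x_1$.
\end{coro}

\begin{proof}
Equation \eqref{eqA} says that $A'=(\cH+\tilde Q)A-A(\cH+Q)+S$ when both sides are tested on the vectors $(Y_k,0)$ and $(0,Y_k)$. Since $A^{12}=0$, its $(1,2)$, $(1,1)$ and $(2,2)$ blocks are
\[
0=A^{22}-A^{11}\,,\qquad (A^{11})'=A^{21}\,,\qquad (A^{22})'=b^0A^{22}-A^{21}+r^0\,.
\]
Adding the last two equations gives \eqref{ode}. Its right-hand side is bounded on $L^2(K)$, so the integrated form of \eqref{ode} holds on all of $L^2(K)$ and has a unique solution. If $r^0=0$, then $A^{22}=0$. Hence $A^{11}=0$ and $A^{21}=0$, and \eqref{eqA} reduces to $S=0$.
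\end{proof}

\section{Uniqueness for potentials and for the linearized problem}\label{Potentials}

\begin{proof}[Proof of Theorem \ref{Main1} i)]
Take $b=0$, $c=\tilde q$ and $R=\tilde q-q$. Given a solution $v$ of $Pv=0$, let $\tilde v$ solve $\tilde P\tilde v=0$ with the same trace. Equality of the DN maps means that
\[
\int_M\nabla\tilde v\cdot\nabla\psi+\tilde q\,\tilde v\psi=\int_M\nabla v\cdot\nabla\psi+q\,v\psi\qquad\text{for all }\psi\in H^1(M)\,.
\]
This is \eqref{invisible} for $w=\tilde v-v$, so Property (I) holds. Define
\begin{equation}\label{x0}
x_0=\max\{x\in[0,1]:\ S=0\text{ almost everywhere on }(0,x)\}\,.
\end{equation}
Suppose that $x_0<1$. Then Proposition \ref{PropA} and case $a)$ of Proposition \ref{PropLocal} apply. Since $r^0=0$, Corollary \ref{CoroA} gives $S=0$ almost everywhere on $(0,x_1)$ for some $x_1>x_0$, which contradicts \eqref{x0}. Hence $x_0=1$ and $\tilde q=q$.
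\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Take $\tilde P=P$ and $R=f$. Given a solution $v$, let $w\in H^1_0(M)$ solve $Pw=-fv$. Then \eqref{invisible} holds for $\psi\in H^1_0(M)$. It also holds when $P\psi=0$. Indeed, in that case $\int_M(\nabla w\cdot\nabla\psi+qw\psi)=0$, while $\int_Mfv\psi=0$ by assumption. These two kinds of functions span $H^1(M)$, so Property (I) holds.

The argument of the previous proof, with case $b)$ of Proposition \ref{PropLocal}, now gives $f=0$. The density statement is the case $q=0$, together with the Hahn-Banach theorem.
\end{proof}

\section{Uniqueness and stability for the conformal factors}\label{Conformal}

We write $\beta=\alpha^{n-2}$, $\tilde\beta=\tilde\alpha^{n-2}$ and $\theta=\tilde\beta/\beta$. We begin with boundary determination, by the usual monotonicity argument.

\begin{lemma}\label{Boundary}
If $\Lambda_{\tilde g}=\Lambda_g$, then $\theta=1$ on $\partial M$.
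\end{lemma}

\begin{proof}
The statement is symmetric in $g$ and $\tilde g$. It is therefore enough to exclude that $\theta^2\geq1+\delta$, with $\delta>0$, on a neighbourhood $N$ of a boundary point.

Choose real functions $f_j$, supported in a fixed small compact subset of $N\cap\partial M$, with $\|f_j\|_{H^{1/2}}=1$ and $f_j\rightharpoonup0$. Their $\tilde g$-harmonic extensions $\tilde u_j$ tend to zero weakly in $H^1(M)$, hence strongly in $L^2(M)$. By Caccioppoli's inequality, $\nabla\tilde u_j\to0$ in $L^2(M\setminus N)$. By the trace theorem, $\|\nabla\tilde u_j\|_{L^2(M)}$ stays bounded away from zero. Thus, for large $j$,
\[
\langle\Lambda_gf_j,f_j\rangle\leq\int_M\beta^2|\nabla\tilde u_j|^2<\int_M\tilde\beta^2|\nabla\tilde u_j|^2=\langle\Lambda_{\tilde g}f_j,f_j\rangle\,,
\]
where the first inequality is Dirichlet's principle. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1} ii)]
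The factor $\tilde\alpha$ need not have a bounded potential, so we rescale both equations by $\beta$. We take
\[
b=-2\nabla\log\theta\,,\qquad c=q-b\cdot\nabla\log\beta\,,\qquad Rv=(\tilde P-P)v=\beta\,b\cdot\nabla(v/\beta)\,.
\]
All these coefficients are bounded. Moreover $r^0=b^0=-2\partial_x\log\theta$ and $R\beta=0$.

Let us check Property (I). If $z\in H^1_0(M)$ and $\varphi\in H^1(M)$, then $\beta z\varphi\in W_0^{1,1}(M)$. Since $\nabla\beta$ is bounded, we may test \eqref{potential} with this function, and we obtain
\begin{equation}\label{Liouville}
\int_M\nabla(\beta z)\cdot\nabla(\beta\varphi)+q\beta^2z\varphi=\int_M\beta^2\,\nabla z\cdot\nabla\varphi\,.
\end{equation}
In particular, if $Pv=0$, then $u=v/\beta$ is $g$-harmonic. Let $\tilde u$ be the $\tilde g$-harmonic function with the same trace. For $\varphi\in H^1(M)$, the functions $\varphi$ and $\theta^{-2}\varphi$ have the same trace by Lemma~\ref{Boundary}. Equality of the DN maps therefore gives
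\[
\int_M\beta^2\,\nabla u\cdot\nabla\varphi=\int_M\tilde\beta^2\,\nabla\tilde u\cdot\nabla(\theta^{-2}\varphi)=\int_M\beta^2\,\nabla\tilde u\cdot(\nabla\varphi+b\,\varphi)\,.
\]
Put $w=\beta(\tilde u-u)$ and $\psi=\beta\varphi$. By \eqref{Liouville} with $z=\tilde u-u$, the last identity becomes
\[
\int_M\nabla w\cdot\nabla\psi+\big(qw+R(v+w)\big)\psi=0\,,
\]
which is \eqref{invisible}.

Define $x_0$ by \eqref{x0}. For $x<x_0$ we have $b=0$, so Lemma \ref{Boundary} gives $\theta=1$ on $[0,x_0]\times K$. Suppose that $x_0<1$, and take $A$ and $x_1$ as in Section \ref{Locality}. The solution of \eqref{ode} is multiplication by $\theta(x,\cdot)^{-1}-1$. Hence
\[
A^{11}(x)=\theta(x,\cdot)^{-1}-1\,,\qquad A^{12}(x)=0\,,\qquad x_0<x<x_1\,.
\]
Now $V=(\beta,\partial_x\beta)$ is a bounded solution of $V'=(\cH+Q)V$ on $(0,1)$, and $SV=0$. Set $U=AV$ on $(x_0,x_1)$ and $U=0$ for $x\leq x_0$. Since $\|U(x)\|\to0$ as $x\to x_0$, Lemma \ref{Leibniz} $ii)$ and \eqref{eqA} give $U'=(\cH+\tilde Q)U$ on $(-1,x_1)$. By Lemma \ref{Cauchy} $iii)$, $U=0$. The first component of $U$ is $(\theta^{-1}-1)\beta$, so $\theta=1$ for $x<x_1$. This contradicts \eqref{x0}. Hence $x_0=1$ and $\tilde\alpha=\alpha$.
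\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
By Dirichlet's principle, $\Lambda_g$ depends continuously on $\alpha>0$, for the uniform norm on $\alpha$ and the operator norm on $\Lambda_g$.

$i)$ Let $X=\{\alpha\in C^1(M):\alpha>0\}$, which is a Baire space. We first show that the factors covered by Theorem \ref{Main1} $ii)$ are dense in $X$. It is enough to approximate a smooth $\alpha$. Since $g_K$ is Lipschitz and independent of $x$, the potential $q$ of $\alpha$ is a continuous function of $x$ with values in $L^\infty(K)$. Its Bernstein polynomials $q_j$ converge to $q$ in $L^\infty(M)$, and they satisfy (A).

By \eqref{Liouville}, the form of $-\Delta_{g_0}+q$ is coercive on $H^1_0(M)$. So for large $j$ there is a unique solution of $\Delta_{g_0}\beta_j=q_j\beta_j$ with $\beta_j=\beta$ on $\partial M$. The $W^{2,p}$ estimates \cite[Chapter 9]{GT}, with $p>n$, give $\beta_j\to\beta$ in $C^1(M)$. Thus $\beta_j^{1/(n-2)}\to\alpha$ in $X$, which proves density.

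Let $X_N$ be the set of $\alpha\in X$ for which there is $\tilde\alpha\geq1/N$, with Lipschitz norm at most $N$, such that $\Lambda_{\tilde g}=\Lambda_g$ and $\|\tilde\alpha-\alpha\|_\infty\geq1/N$. This set is closed by the Arzel\`a-Ascoli theorem. It has empty interior by the density just proved. We take $\mathcal G=X\setminus\bigcup_NX_N$.

$ii)$ If no such $F$ exists, there are admissible pairs $(\alpha_j,\tilde\alpha_j)$ with $\|\Lambda_{g_j}-\Lambda_{\tilde g_j}\|\to0$ and $\|\alpha_j-\tilde\alpha_j\|_{C^{0,r}}\geq\delta>0$. Along a subsequence, $\alpha_j\to\alpha$ and $\tilde\alpha_j\to\tilde\alpha$ in $C^{0,r}(M)$, with positive Lipschitz limits, and $q_j\to q$ weakly-$*$ in $L^\infty(M)$. Equation \eqref{potential} passes to the limit.

So does separability, since it means that $q_j$ is the sum of its radial and angular averages minus its total average. Hence $(M,g)$ is a Painlev\'e-Liouville manifold, $\Lambda_{\tilde g}=\Lambda_g$ and $\tilde\alpha\neq\alpha$. This contradicts Theorem \ref{Main1} $ii)$.
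\end{proof}

\appendix
\section{Unique continuation in the radial direction}\label{UC}

The following result belongs to the theory of operators with partially analytic coefficients, due to Tataru \cite{Tat}, Robbiano and Zuily \cite{RZ} and H\"ormander \cite{Hor}. See \cite{LL} for an exposition, and \cite{HL} for the wave operator of a Lipschitz metric. We need a weakly coupled system with complex principal part and Lipschitz coefficients, so we give a full proof along their lines.

\begin{thm}\label{ThmUC}
Let $O\subset\R^m$ be open, and let $(g^{jk}(y))$ be a real, symmetric, positive definite and locally Lipschitz matrix on $O$. Let $-1<x_0<x_1$ and $\Omega=(-1,x_1)\times(-T,T)\times O$. Suppose that $u=(u_+,u_-)$ and $\partial_tu$ belong to $H^1_{\rm loc}(\Omega)$ and that
\begin{equation}\label{system}
(\partial_x\pm i\partial_t)^2u_\pm+\sum_{j,k}\partial_{y_j}\big(g^{jk}\partial_{y_k}u_\pm\big)=\mathcal R_\pm u\,,
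\end{equation}
where $\mathcal R_\pm$ are first order operators whose coefficients are locally bounded and independent of $t$. If $u=0$ for $x<x_0$, then $u=0$ in $\Omega$.
\end{thm}

\begin{proof}
By \eqref{system}, the elliptic operator $\partial_x^2+\partial_t^2+\sum\partial_{y_j}g^{jk}\partial_{y_k}$ maps $u_\pm$ into $L^2_{\rm loc}$. Hence $u\in H^2_{\rm loc}$. After changing $\mathcal R_\pm$, we may write the system as $p_\pm(y,\partial)u_\pm=\mathcal R_\pm u$, where
\[
p_\pm(y,\zeta)=(\zeta_x\pm i\zeta_t)^2+\sum g^{jk}(y)\,\zeta_{y_j}\zeta_{y_k}\,.
\]
From now on $X=(x,t,y)$, and indices run over all these variables. We write $p=\sum a^{jk}(y)\zeta_j\zeta_k$, with $a^{jk}=a^{kj}$, for either of $p_\pm$. Finally, $\|\cdot\|$ is the $L^2$ norm and
\[
\|v\|_s=\sum_{|\gamma|\leq s}\lambda^{s-|\gamma|}\|\partial^\gamma v\|\,,\qquad\lambda\geq1\,.
\]

\medskip
\noindent\textbf{Step 1: The weight.} Suppose that $(x_*,t_*,y_*)\in\supp u$. Take a closed ball of radius $\varrho$ around $(t_*,y_*)$ in $(-T,T)\times O$, and choose $N$ with $N\varrho^2>x_*-x_0$. Consider the function
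\[
x+N\,|(t-t_*,y-y_*)|^2
\]
on the part of $\supp u$ lying over this ball. It attains its minimum there, and it does so at a point lying over the open ball. We move this point to the origin. Near the origin we then have $\supp u\subset\{\ell(X)\leq N|X|^2\}$, where $\ell(X)=\sum\ell_jX_j$ is a real linear form with $\ell_x=-1$.

For a large parameter $\mu$, put
\[
\varphi=\ell+\frac\mu2\,\ell^2-(2N+1)|X|^2\,,\qquad\epsilon=\mu^{-2}\,.
\]
If $\rho\leq\mu^{-2}$ is small enough and $B_\rho=\{|X|<\rho\}$, then
\begin{equation}\label{phi}
\varphi\leq-|X|^2\quad\text{on }\ \supp u\cap B_\rho\,.
\end{equation}

Let $E=\exp(\epsilon\,\partial_t^2/(2\lambda))$, which is the convolution in $t$ with a Gaussian of variance $\epsilon/\lambda$. We denote derivatives of $\varphi$ by subscripts. Since $\varphi$ is quadratic,
\[
Ee^{\lambda\varphi}\,\partial_j=Z_j\,Ee^{\lambda\varphi}\,,\qquad Z_j=\partial_j-\epsilon\,\varphi_{jt}\,\partial_t-\lambda\varphi_j\,.
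\]
The $Z_j$ commute with each other, and
\begin{equation}\label{comm}
[Z_k^*,Z_j]=2\lambda h_{jk}\,,\qquad h_{jk}=\varphi_{jk}-\epsilon\,\varphi_{jt}\varphi_{kt}=\mu\,\ell_j\ell_k+O(1)\,.
\end{equation}
Until the end of Step 3, we take $v\in C_c^\infty(B_\rho)$ and $\lambda$ large in terms of $\mu$. Constants are independent of $\lambda$, and also of $\mu$ unless a subscript indicates otherwise. Note that $\|Z_jv\|_s+\|Z_j^*v\|_s\leq C\|v\|_{s+1}$ for $s=0,1$.

\medskip
\noindent\textbf{Step 2: The commutator estimate.} Let $c$ be a Lipschitz function and $f_1,f_2\in C_c^\infty(B_\rho)$. Two integrations by parts and \eqref{comm} give
\begin{equation}\label{swap}
\langle cZ_jf_1,Z_lf_2\rangle=\langle cZ_l^*f_1,Z_j^*f_2\rangle+2\lambda h_{jl}\langle cf_1,f_2\rangle+O(\|f_1\|_1\|f_2\|)\,.
\end{equation}
Only first derivatives of $c$ enter the remainder.

We apply \eqref{swap} to $\langle cZ_jZ_kv,Z_lZ_{l'}v\rangle$. We then commute the two factors on each side by \eqref{comm}, and apply \eqref{swap} once more. Each of the four terms which are linear in $h$ can be brought to the form below by integration by parts, up to $O_\mu(\lambda\|v\|_1\|v\|)$. We obtain
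\begin{align*}
\langle cZ_jZ_kv,Z_lZ_{l'}v\rangle={}&\langle cZ_l^*Z_{l'}^*v,Z_j^*Z_k^*v\rangle
+2\lambda h_{jl}\langle cZ_kv,Z_{l'}v\rangle+2\lambda h_{kl}\langle cZ_jv,Z_{l'}v\rangle\\
&+2\lambda h_{jl'}\langle cZ_kv,Z_lv\rangle+2\lambda h_{kl'}\langle cZ_jv,Z_lv\rangle\\
&+O(\|v\|_2\|v\|_1)+O_\mu(\lambda\|v\|_1\|v\|)\,.
\end{align*}
Now take $c=a^{jk}\overline{a^{ll'}}$ and sum over all indices. The first terms on the right add up to $\|\sum\overline{a^{jk}}Z_j^*Z_k^*v\|^2\geq0$. The next four add up to $2\lambda\sum h_{jl}\langle p^{(j)}(y,Z)v,p^{(l)}(y,Z)v\rangle$, where $p^{(j)}=\partial p/\partial\zeta_j$. With $p_\ell=\sum\ell_jp^{(j)}$, it follows from \eqref{comm} that
\begin{equation}\label{positive}
2\lambda\mu\,\|p_\ell(y,Z)v\|^2\leq\|p(y,Z)v\|^2+C\lambda^{-1}\|v\|_2^2\,.
\end{equation}

\medskip
\noindent\textbf{Step 3: The Carleman estimate.} Let $\xi$ be real, $\lambda\geq0$ and $\zeta=i\xi-\lambda\ell$. We claim that $\xi_t$, $p(0,\zeta)$ and $\lambda p_\ell(0,\zeta)$ vanish together only if $(\xi,\lambda)=0$.

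For $\lambda=0$ this is clear. Let $\lambda>0$ and $\xi_t=0$. On $\mathbb C^{1+m}$ we use the bilinear product defined by $\mathrm{diag}(1,g^{jk}(0))$, and we introduce the real vectors
\[
\mathbf a=(\ell_x,\ell_y)\,,\qquad\mathbf b=(\pm\ell_t,0)\,,\qquad\mathbf c=(\xi_x\mp\lambda\ell_t,\ \xi_y)\,.
\]
Then
\[
p(0,\zeta)=(i\mathbf c-\lambda\mathbf a)\cdot(i\mathbf c-\lambda\mathbf a)\,,\qquad p_\ell(0,\zeta)=2\,(i\mathbf c-\lambda\mathbf a)\cdot(\mathbf a+i\mathbf b)\,.
\]
If $p(0,\zeta)=0$, then $\mathbf a\cdot\mathbf c=0$, and so $\mathrm{Im}\,p_\ell(0,\zeta)=\mp2\lambda\ell_x\ell_t$. Since $\ell_x\neq0$, this vanishes only if $\ell_t=0$. In that case $p_\ell(0,\zeta)=-2\lambda\,\mathbf a\cdot\mathbf a\neq0$. The claim is proved.

By homogeneity and Plancherel's theorem, the claim implies
\[
\|v\|_2\leq C\big(\|p(0,\partial-\lambda\ell)v\|+\lambda\|p_\ell(0,\partial-\lambda\ell)v\|+\|\partial_t^2v\|\big)\,.
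\]
Replacing $(0,\partial-\lambda\ell)$ by $(y,Z)$ changes the right-hand side by at most $C(\mu\rho+\epsilon\mu+\mu/\lambda)\|v\|_2$. This error can be absorbed when $\mu$ is large. Using \eqref{positive}, we get
\[
\|v\|_2^2\leq C\lambda\|p(y,Z)v\|^2+C\mu^{-1}\|v\|_2^2+C\|\partial_t^2v\|^2\,.
\]
We now fix $\mu$ large, and then $\rho$. For all large $\lambda$ we have
\begin{equation}\label{Carleman}
\|v\|_2\leq C\lambda^{1/2}\|p(y,Z)v\|+C\|\partial_t^2v\|\,.
\end{equation}
By density, this holds for all $v\in H^2$ with compact support in $B_\rho$.

\medskip
\noindent\textbf{Step 4: Exponential decay.} Let $\chi\in C_c^\infty(B_{\rho/4})$ be equal to $1$ on $B_{\rho/8}$, and put $w=\chi u$ and $v=Ee^{\lambda\varphi}w$. Below, $\delta>0$ denotes small constants independent of $\lambda$.

We have $p_\pm(y,\partial)w_\pm=\mathcal R_\pm w+f_\pm$, where $f_\pm\in L^2$ is supported in $\supp u\cap\{\rho/8\leq|X|\leq\rho/4\}$. By \eqref{phi}, $\|e^{\lambda\varphi}f_\pm\|\leq Ce^{-\delta\lambda}$. The coefficients of $p_\pm$ and $\mathcal R_\pm$ do not depend on $t$, so they commute with $E$. Hence
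\[
\|p_\pm(y,Z)v_\pm\|_{L^2(B_\rho)}\leq C\|v\|_1+Ce^{-\delta\lambda}\,.
\]
Since $\varphi\leq0$ on $\supp w$, the Gaussian decay of the kernel of $E$ shows that $v$ is $O(e^{-\delta\lambda})$ in $H^2(\{|t|\geq\rho/2\})$. We may thus apply \eqref{Carleman} to $\chi_1(t)v_\pm$, where $\chi_1=1$ for $|t|\leq\rho/2$ and $\chi_1=0$ for $|t|\geq3\rho/4$. This gives
\[
\|v\|_2\leq C\lambda^{1/2}\|v\|_1+C\|\partial_t^2v\|+Ce^{-\delta\lambda}\,.
\]
The first term on the right is at most $C\lambda^{-1/2}\|v\|_2$. For the second, we split the time frequencies at $|\xi_t|=\eta\lambda$ and find, for large $\lambda$,
\[
\|\partial_t^2v\|\leq\eta^2\lambda^2\|v\|+\eta^2\lambda^2e^{-\epsilon\eta^2\lambda/2}\|w\|\,.
\]
Taking $\eta$ small and then $\lambda$ large, we conclude that
\begin{equation}\label{decay}
\|Ee^{\lambda\varphi}w\|\leq Ce^{-\delta\lambda}\,.
\end{equation}

\medskip
\noindent\textbf{Step 5: Conclusion.} Let $f$ be a Schwartz function whose Fourier transform has compact support. The entire function
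\[
\Gamma(\lambda)=\int e^{\lambda(\varphi+\delta)}\,w_\pm f\,dX
\]
is the Laplace transform of a compactly supported measure $\mathfrak m$ on $\R$, namely the image of $w_\pm f\,dX$ under $\varphi+\delta$. It is of exponential type and bounded on the imaginary axis. It is also bounded on the positive real axis, by \eqref{decay} and because $E^{-1}f$ stays bounded in $L^2$ as $\lambda\to+\infty$.

By the Phragm\'en-Lindel\"of principle, $\Gamma$ is bounded for $\mathrm{Re}\,\lambda\geq0$. The Paley-Wiener theorem then gives $\supp\mathfrak m\subset(-\infty,0]$. Such functions $f$ are dense in $L^2$, so $w=0$ on $\{\varphi>-\delta\}$. This set is a neighbourhood of the origin, which contradicts $0\in\supp u$.
\end{proof}

\end{document}
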